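\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Compact self-dual neutral Einstein four-manifolds]{The Scalar Curvature
of Compact Self-Dual Neutral Einstein Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact Osserman four-manifold of neutral signature is shown to be
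Ricci-flat, with no assumption on completeness or on the Petrov type. In
particular, a compact four-manifold cannot carry a neutral metric of nonzero
constant curvature. The proof of this last case uses the recent solution of
the four-dimensional Singer conjecture. Ricci-flatness is also established for
all compact self-dual neutral Einstein four-manifolds with complete null
geodesics.
\end{abstract}

\subjclass[2020]{53C50 (Primary); 53C25, 53B30 (Secondary)}
\keywords{Neutral Einstein metric, self-duality, Osserman metric, compact space
form, Calabi--Markus phenomenon}

\maketitle

\section{Introduction}\label{intr}

We prove, in Theorem~\ref{main}, that \emph{every Osserman metric of the
neutral signature $--++$ on a compact four-manifold is Ricci-flat}. Neither
geodesic completeness nor constancy of the Petrov type is assumed. A special
case, Theorem~\ref{spfrm}, states that \emph{no compact four-manifold admits a
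neutral metric of nonzero constant curvature}.

A metric is \emph{Osserman} if the Jacobi operators of all unit spacelike
vectors have the same characteristic polynomial. In dimension four these are,
up to orientation, the self-dual Einstein metrics whose Weyl tensor has
constant eigenvalues (Remark~\ref{osser}). Our second result,
Theorem~\ref{compl}, needs no condition on the eigenvalues: \emph{a compact
self-dual neutral Einstein four-manifold is Ricci-flat if its null geodesics
are complete}.

Both conclusions fail for Riemannian metrics, as shown by $S^4$,
$\mathbb{C}\mathrm{P}^2$, and compact real or complex hyperbolic manifolds.
Both also fail without compactness. Besides the neutral rank-one symmetric
spaces, there are Osserman metrics with nonzero scalar curvature of Petrov type
II, found by D\'\i az-Ramos, Garc\'\i a-R\'\i o and V\'azquez-Lorenzo
\cite{DGV}, and of type III, found by Derdzinski \cite{D09}. Compact
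Ricci-flat examples that are not flat exist on tori and Kodaira surfaces
\cite{Ka,Pe}.

The closest earlier work is that of Brozos-V\'azquez, Garc\'\i a-R\'\i o,
Gilkey and V\'azquez-Lorenzo \cite{BGGV}. Using characteristic numbers, they
showed that the Jacobi operators of a compact neutral Osserman four-manifold
have a single eigenvalue and that, if their Jordan form is also constant, the
metric is Ricci-flat or of constant curvature. This leaves open the metrics
whose Jordan form varies, as well as those of constant curvature. Derdzinski
\cite{D11} had previously excluded compact Walker manifolds of type III by
means of a vector field with nonzero constant divergence. We use a field with
the same property, except that ours lives on null surfaces.

For \emph{complete} metrics of constant curvature, Theorem~\ref{spfrm} is an
instance of the Calabi--Markus phenomenon \cite{CM,Wo}, which
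Theorem~\ref{compl} extends, for compact manifolds, to metrics without any
local symmetry. Compact Lorentzian manifolds of constant curvature are
complete by the theorems of Carri\`ere \cite{Ca} and Klingler \cite{Kl}. In
signature $--++$ no such theorem is available. Diaf, Galiay and Hanounah
\cite{DGH} have settled the case of flat manifolds that are quotients of
domains. Cohomological obstructions, which do not require completeness, cover
other signatures, with an odd number of pluses or of minuses \cite{Mo}.

Our proof of Theorem~\ref{spfrm} shows that a counterexample would be an
aspherical manifold with negative Euler characteristic. That is ruled out by
the Singer conjecture in dimension four, proved in the 2026 preprint
\cite{OA}. This is the only use of \cite{OA}. Theorem~\ref{compl}, and
Theorem~\ref{main} for metrics of nonconstant curvature, are independent of
it. We do not settle the case of self-dual Einstein metrics that are neither
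Osserman nor null-complete.

\section{An outline of the proofs}\label{outl}

Let the scalar curvature be $12K$. A null surface on whose tangent bivectors
the Weyl tensor $W$ vanishes inherits a flat affine structure. In a compact
manifold, every such surface carries a vector field of divergence $-K$ which
is \emph{bounded} relative to an auxiliary Riemannian metric
(Lemma~\ref{divfd}). The aim is to contradict the divergence theorem when
$K\ne0$. The difficulty is that the field may be very large in affine
coordinates.

A self-dual metric has many such surfaces, and null-completeness makes them
entire affine planes. Lemma~\ref{ellip} finds in such a plane an ellipse
compared to which all the Riemannian unit balls at its points are small. The
ellipse solves a minimization problem, and the proof rests on the fact that
nonparallel lines in a plane meet. Theorem~\ref{compl} follows.

For a compact Osserman manifold, $W$ is nilpotent (Section~\ref{nilp}). If
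$W=0$ and $K\ne0$, a spacelike plane field is a complete Ehresmann connection
for a projection of the universal covering space onto $\R^2$. The fibre cannot
be a sphere, so the manifold is aspherical, which is incompatible with the
Gauss--Bonnet formula (Section~\ref{cnst}).

If $W$ is nilpotent and not identically zero, an open subset is foliated by
null surfaces (Section~\ref{foli}). They may be incomplete. However, the open
set has finite volume, which forces our field to point, on the average,
towards an edge of the leaves. Its flux through that edge vanishes, and this
contradicts the divergence theorem on long trapezoids (Section~\ref{flux}).

\section{Preliminaries}\label{prel}

Manifolds are smooth, connected and without boundary. Throughout, $(M,g)$ is a
neutral Einstein four-manifold with scalar curvature $12K$. With
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, we have
\begin{equation}\label{curv}
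R(u,v)w=W(u,v)w+K\,[\,g(v,w)u-g(u,w)v\,].
\end{equation}
We use $g$ to identify vectors with $1$-forms, and bivectors with $2$-forms
and skew-adjoint endomorphisms. The inner product of $2$-forms is given by
$2\langle\zeta,\eta\rangle=-\tr\zeta\eta$. An orientation splits $\Lambda^2$
into two mutually commuting bundles $\Lambda^\pm$ of Lie algebras isomorphic
to $\mathfrak{sl}(2,\R)$. In each of them $\langle\,,\rangle$ has the
signature $+--$, and
\begin{equation}\label{anti}
\zeta\eta+\eta\zeta=-\langle\zeta,\eta\rangle\,\Id .
\end{equation}
The nonzero null elements $\zeta$ of $\Lambda^+$ or $\Lambda^-$ are precisely
the bivectors $u\wedge v$ with $u,v$ spanning a (totally) null plane. That
plane equals $\Ker\zeta=\Img\zeta$ and is its own orthogonal complement. See
\cite[Sections 3, 5 and 6]{D09}.

The curvature acts on $\Lambda^\pm$ as $R^\pm=W^\pm+K\,\Id$, where $W^\pm$ are
traceless and self-adjoint. Under the identification
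$\mathfrak{so}(\Lambda^\pm)=\Lambda^\pm$, the operator $R^\pm$ is also the
curvature of the bundle $\Lambda^\pm$. One calls $g$ \emph{self-dual} if
$W^-=0$. For compact oriented $M$, the Euler characteristic $\chi$ and the
signature $\tau$ satisfy
\begin{equation}\label{gbon}
\begin{aligned}
8\pi^2\chi&=-\int_M\bigl[\tr(W^+)^2+\tr(W^-)^2+6K^2\bigr],\\
12\pi^2|\tau|&=\Bigl|\int_M\bigl[\tr(W^+)^2-\tr(W^-)^2\bigr]\Bigr|,
\end{aligned}
\end{equation}
see \cite{La} or \cite[Section 2]{BGGV}.

\begin{remark}\label{osser}
A neutral four-manifold is Osserman if and only if it is Einstein, at each
point one of $W^\pm$ vanishes, and the characteristic polynomial of
$W:\Lambda^2\to\Lambda^2$ is constant. Where $W^-=0$, the Jacobi operator
$R(\,\cdot\,,u)u$ of a unit spacelike vector $u$ has on $u^\perp$ the
eigenvalues $K+\lambda/2$, with $\lambda$ ranging over those of $W^+$. See
\cite{GKV} or \cite[Section 2]{BGGV}. We allow the vanishing half of $W$ to
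differ from one region of $M$ to another.
\end{remark}

\begin{remark}\label{auxil}
When $M$ is compact we fix a $g$-orthogonal splitting $TM=T^+\oplus T^-$ into
a positive definite and a negative definite plane field. Let $\iota$ be the
$g$-isometric involution equal to $\pm\Id$ on $T^\pm$. Then
$h=g(\iota\,\cdot\,,\cdot\,)$ is a Riemannian metric. The symbol $|\cdot|$,
applied to tensors on $M$, and the word `bounded' refer to $h$.
\end{remark}

\section{Null surfaces}\label{nuls}

A \emph{null surface} is an immersed surface $L$ with null tangent planes. By
the Koszul formula, $g(\nabla_uv,w)=0$ for vector fields $u,v,w$ tangent to
$L$. Thus $\nabla_uv$ lies in $TL^\perp=TL$, and $L$ is totally geodesic. If,
in addition,
\begin{equation}\label{wuv}
W(u,v)=0\quad\text{for all vectors $u,v$ tangent to $L$},
\end{equation}
then, by (\ref{curv}), the connection induced on $L$ is flat. For a vector
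field $Y$ on $L$ we denote by $\dv_LY$ the trace of $\nabla Y:TL\to TL$.

\begin{lemma}\label{divfd}
If $M$ is compact, one can assign to every null plane $\Pi$ tangent to $M$ a
vector $Z(\Pi)\in\Pi$, bounded and depending smoothly on $\Pi$, so that
\[
\dv_L[Z(TL)]=-K
\]
on each null surface $L$ satisfying {\rm(\ref{wuv})}.
\end{lemma}

\begin{proof}
Define $Z=Z(\Pi)$ by requiring that, for all $u,v,v'\in\Pi$,
\begin{equation}\label{defz}
g((\nabla_u\iota)v,\iota v')=h(Z,v)\,h(u,v')-h(Z,v')\,h(u,v).
\end{equation}
The left-hand side is skew-symmetric in $v,v'$, as $\iota$ is an isometry. The
right-hand side, as a function of $Z$, is an isomorphism of $\Pi$ onto
$\Pi^*\otimes\Lambda^2\Pi^*$. Hence $Z$ is well defined and smooth. It is
bounded since the bundle of null planes is compact.

Let $u_1,u_2$ be the coordinate fields of local affine coordinates on $L$, and
write $Z=Z^1u_1+Z^2u_2$. Let $v^1,v^2$ be the frame of $TL$ which is $h$-dual
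to $u_1,u_2$. Setting $w^j=\iota v^j$, we get $g(u_i,w^j)=\delta_i^j$. As $L$
is null and totally geodesic, $g(\iota\nabla_{u_i}v^1,\iota v^2)=0$, and so
(\ref{defz}) gives
\[
g(\nabla_{u_1}w^1,w^2)=-Z^2,\qquad g(\nabla_{u_2}w^1,w^2)=Z^1 .
\]
Since $u_1,u_2$ are parallel, all $\nabla_{u_i}w^j$ lie in $TL^\perp=TL$, and
are therefore mutually orthogonal. Consequently,
$g(R(u_1,u_2)w^1,w^2)=\partial_1Z^1+\partial_2Z^2$. On the other hand,
$R(u_1,u_2)w^1=-Ku_2$ by (\ref{curv}) and (\ref{wuv}).
\end{proof}

\section{Slowly varying norms in the plane}\label{slow}

Condition (\ref{slv}) below is H\"ormander's notion of slow variation
\cite[Section 1.4]{Ho}, imposed here for all radii. Studying a flat connection
through the shapes of auxiliary Riemannian balls is an idea taken from
Carri\`ere \cite{Ca}.

\begin{lemma}\label{ellip}
Let $\Pi$ be a two-dimensional real vector space, and let $|\cdot|_x$ be norms
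on $\Pi$ depending continuously on $x\in\Pi$. Suppose that for every $r>0$
there exists $C(r)\ge1$ with
\begin{equation}\label{slv}
C(r)^{-1}|\cdot|_x\le|\cdot|_y\le C(r)\,|\cdot|_x\qquad
\text{whenever }\ |y-x|_x\le r .
\end{equation}
Then, for every $\varepsilon>0$, there is a Euclidean norm $\|\cdot\|$ on
$\Pi$ such that $\|v\|\le\varepsilon|v|_x$ for all $v,x\in\Pi$ with
$\|x\|\le1$.
\end{lemma}

\begin{proof}
With a Euclidean norm we associate the number
\[
f=\max\,\{\|v\|:\ \|x\|\le1,\ |v|_x\le1\},
\]
which depends continuously on the norm. Fix an area element on $\Pi$, and
consider the Euclidean norms whose unit disc has a given area $a$. Among them
$f$ has compact sublevel sets, since $\|\cdot\|\le f\,|\cdot|_0$. Let
$\|\cdot\|$ be a minimizer, and $f$ the minimum. It suffices to show that the
inequality $f\ge\varepsilon$, which we now assume, implies an upper bound on
$a$ in terms of $\varepsilon$ and the family $|\cdot|_x$.

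Choose $x,v$ with $\|x\|\le1$, $|v|_x\le1$ and $\|v\|=f$, and orthonormal
coordinates in which $v=(f,0)$. Set $N=3C(2/\varepsilon)\ge3$. The norm
\[
\|(p,q)\|'=(N^{-2}p^2+N^2q^2)^{1/2}
\]
also has a unit disc of area $a$. By minimality, there exist $y,w$ with
$\|y\|'\le1$, $|w|_y\le1$ and $\|w\|'=f$. Thus, for some $\vartheta$,
\[
|y_1|\le N,\qquad|y_2|\le N^{-1},\qquad
w=f\,(N\cos\vartheta,\,N^{-1}\sin\vartheta).
\]

Suppose that $|\cos\vartheta|\ge1/2$. The point $z=y+tw$ then has $z_1=0$ for
some $t$ with $|t|\le2/f\le2/\varepsilon$. As $|z_2|\le3/N$, we have
$\|z\|\le1$. By (\ref{slv}), $|w|_z\le N/3$, and so $\|w\|\le fN/3$ due to the
definition of $f$. This contradicts $|w_1|\ge fN/2$.

Hence $|\sin\vartheta|\ge1/2$. The two lines $x+\R v$ and $y+\R w$ now meet at
a point $x+sv=y+tw$. Comparing the second coordinates, and then the first
ones, we get
\[
|t|\le4N/f,\qquad|s|\le(1+N+4N^2)/f .
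\]
Applying (\ref{slv}) twice, we see that $|w|_x\le C_1$, where
$C_1=[C(6N^2/\varepsilon)]^2$. Since $(1,0)=v/f$ and
$(0,1)=(w-vN\cos\vartheta)/w_2$, it follows that
\[
|\cdot|_x\le r\,\|\cdot\|,\qquad\text{with }\ r=[1+2N(C_1+N)]/\varepsilon .
\]
In particular $|0-x|_x\le r$, and so $|\cdot|_0\le r\,C(r)\|\cdot\|$ by
(\ref{slv}). The unit disc of $\|\cdot\|$ thus lies in the $|\cdot|_0$-disc of
radius $r\,C(r)$, which bounds $a$.
\end{proof}

\section{The null-complete case}\label{nulc}

\begin{theorem}\label{compl}
A compact self-dual neutral Einstein four-manifold whose null geodesics are
all complete is Ricci-flat.
\end{theorem}

\begin{proof}
Call a null plane an \emph{$\alpha$-plane} if its bivector lies in
$\Lambda^-$. As $W^-=0$, we have $W(u,v)=0$ and $R(u,v)w=0$ for all $u,v,w$ in
an $\alpha$-plane. Fix an $\alpha$-plane $\Pi$, and let $F:\Pi\to M$ be the
exponential mapping. It is defined on all of $\Pi$ by null-completeness.

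Parallel transport preserves $\alpha$-planes. Hence, if $x,v\in\Pi$ and $v(t)$
is the parallel field along $t\mapsto F(tx)$ with $v(0)=v$, then $tv(t)$ is a
Jacobi field, and so $dF_xv=v(1)$. Thus $F$ immerses $\Pi$ as a null surface
satisfying (\ref{wuv}). (It is one of Penrose's $\alpha$-surfaces \cite{Pn}.)
The induced connection on $\Pi$ is flat, and constant vector fields are
parallel along the rays from $0$. They are consequently parallel, that is, the
induced connection is the standard one.

Set $|v|_x=|dF_xv|$. For $x,y\in\Pi$, the vector $dF_yv$ arises from $dF_xv$
by parallel transport along the geodesic, parametrized by $[0,1]$, with the
null initial velocity $dF_x(y-x)$. The null vectors of $h$-length at most $r$
form a compact subset of $TM$, on which these parallel transports are defined
and depend continuously on the vector. This yields (\ref{slv}).

Lemma~\ref{divfd} provides a vector field $Z$ on $\Pi$ with divergence $-K$,
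and a constant $C_0$ such that $|Z(x)|_x\le C_0$ for all $x$. Given
$\varepsilon>0$, choose $\|\cdot\|$ as in Lemma~\ref{ellip}. On its unit disc
$\|Z\|\le\varepsilon C_0$, and so the divergence theorem gives
$\pi|K|\le2\pi\varepsilon C_0$. Hence $K=0$.
\end{proof}

\begin{corollary}\label{topol}
Under the hypotheses of Theorem~{\rm\ref{compl}}, $2|\chi|=3|\tau|$ and
$\pi_1M$ is infinite.
\end{corollary}

\begin{proof}
The equality follows from (\ref{gbon}). As $R^-=0$, the bundle $\Lambda^-$ is
flat, and so the universal covering space is neutral hyperk\"ahler. It cannot
be compact, since by Kamada's theorem \cite{Ka} a compact neutral
hyperk\"ahler four-manifold is a torus or a primary Kodaira surface.
\end{proof}

The following metrics, of the familiar Gibbons--Hawking form, show that
Theorem~\ref{compl} is not confined to Osserman manifolds.

\begin{example}\label{torus}
On the four-torus with periodic coordinates $u,v,x,y$, let $p(u)$ and $q(v)$
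be nonconstant functions with $\rho=q-p>0$. Set
\[
e^1=du,\quad e^2=\rho\,dv,\quad e^3=dx+p\,dy,\quad e^4=\rho^{-1}(dx+q\,dy),
\]
and $g=2e^1e^2+2e^3e^4$. For one orientation, the closed $2$-forms
$e^1\wedge e^3$, $e^2\wedge e^4$ and $e^1\wedge e^2+e^3\wedge e^4$ span
$\Lambda^-$ and have constant inner products. Such forms are parallel
\cite{Ka}, so that $g$ is self-dual and Ricci-flat.

Along a geodesic the momenta $P_x,P_y$ are constant, and the constant energy
has the form $H=\rho^{-1}P_uP_v+Q(u,v)$. Hence
$\dot P_u=(H-Q)\,\partial_u\log\rho-\partial_uQ$ is bounded, as is $\dot P_v$,
and $g$ is complete. Finally, the totally geodesic surface $x=y=0$ has the
nonconstant Gaussian curvature $-p'q'/\rho^3$. Thus $g$ is not Osserman.
\end{example}

\section{Metrics of constant curvature}\label{cnst}

From now on completeness is not assumed. Inequality (\ref{expn}) below is the
one commonly used to show that a complete spacelike submanifold is a graph, as
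in \cite{Me}. We apply it to a plane field that need not be integrable.

\begin{lemma}\label{asphe}
If a compact neutral four-manifold $(M,g)$ has constant curvature $K\ne0$,
then its universal covering space $\widetilde M$ is diffeomorphic to $\R^4$.
\end{lemma}

\begin{proof}
Multiplying $g$ by a constant, possibly negative, we may assume that $K=-1$.
The model space is the quadric
\[
H=\{(y,z)\in\R^2\times\R^3:\ |y|^2-|z|^2=-1\},
\]
with the metric induced by $|dy|^2-|dz|^2$ and the isometry group
$\mathrm{O}(2,3)$. Let $D=(y,z):\widetilde M\to H$ be a developing map, which
is a local isometry. We lift $T^+$ and $h$ of Remark~\ref{auxil} to
$\widetilde M$, where $h$ is complete. For $v\in T^+$,
\begin{equation}\label{expn}
h(v,v)=g(v,v)=|dy(v)|^2-|dz(v)|^2\le|dy(v)|^2 .
\end{equation}
Hence $dy$ maps each fibre of $T^+$ isomorphically onto $\R^2$. The sections
of $T^+$ projecting onto the two coordinate fields of $\R^2$ have $h$-length
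at most $1$, and so they generate complete flows $\Phi^1,\Phi^2$. With
$S=y^{-1}(0)\subset\widetilde M$, the mapping
\[
\R^2\times S\to\widetilde M,\qquad
(t_1,t_2,p)\mapsto\Phi^2_{t_2}\Phi^1_{t_1}(p),
\]
is a diffeomorphism under which $y$ becomes the projection onto $\R^2$. (Its
inverse is obtained by flowing back.) Therefore $S$ is a connected and simply
connected surface. It remains to show that $S$ is not compact.

Suppose it is. Each fibre of $y$ in $\widetilde M$ is then compact and
connected, and $D$ maps it by a local diffeomorphism, hence bijectively, onto
the two-sphere forming the corresponding fibre in $H$. Thus $D$ is an isometry
onto $H$, and $\pi_1M$ acts on $H$ freely and properly as a subgroup of
$\mathrm{O}(2,3)$. We now repeat the argument of Calabi and Markus \cite{CM}.
Any two three-dimensional subspaces of $\R^5$ share a line, so the compact set
$H\cap(\{0\}\times\R^3)$ meets its image under every element of
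$\mathrm{O}(2,3)$. By properness, $\pi_1M$ is finite. This is impossible, as
$M$ is compact and $H$ is not.
\end{proof}

We need the following result, the Singer conjecture in dimension four.

\begin{theorem}[\cite{OA}]\label{singr}
The $L^2$-Betti numbers $b_j^{(2)}$ of the universal covering space of a
compact aspherical four-manifold vanish for all $j\ne2$.
\end{theorem}

\begin{theorem}\label{spfrm}
No compact four-manifold admits a neutral metric of nonzero constant
curvature.
\end{theorem}

\begin{proof}
Let $(M,g)$ be a counterexample, which we may assume to be oriented. By
(\ref{gbon}), $\chi<0$. By Lemma~\ref{asphe}, $M$ is aspherical. Now
Theorem~\ref{singr} and Atiyah's formula $\chi=\sum_j(-1)^jb_j^{(2)}$
\cite[Theorem 1.35]{Lu} give $\chi=b_2^{(2)}\ge0$.
\end{proof}

\section{Nilpotency of the Weyl tensor}\label{nilp}

The next lemma is essentially \cite[Theorem 2]{BGGV}. Since it is worded there
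for simply connected manifolds, we include a proof along similar lines.

\begin{lemma}\label{wnilp}
The Weyl tensor of a compact neutral Osserman four-manifold is nilpotent at
every point.
\end{lemma}

\begin{proof}
Otherwise, by Remark~\ref{osser}, $W$ is nowhere nilpotent, and we may orient
$M$ so that $W^-=0$. Being traceless, $W^+$ has a simple real eigenvalue. Its
eigenspaces form a non-null line subbundle $\Lb$ of $\Lambda^+$.

If $\Lb^\perp$ is definite, $R^+$ is diagonalizable. If $\Lb^\perp$ is
indefinite, $\Lambda^+$ is a sum of three line bundles, and so its Pontryagin
number vanishes. That number is a nonzero multiple of $\int_M\tr(R^+)^2$.
Thus the constant $\tr(R^+)^2$ is zero, and $R^+$ has a pair of nonreal
eigenvalues. In both cases $R^+$ is complex-diagonalizable with constant
eigenvalues.

According to \cite[Theorem 6.1 and Remark 4.3]{D03}, a neutral Einstein metric
with this last property has $\nabla R^+=0$, unless it is locally one of
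Petrov's metrics, for which both $W^\pm$ are nonzero. Hence $\Lb$ is parallel.
All values of $R^+$ then commute with $\Lb$, and so lie in $\Lb$. The
eigenvalues of $R^+$ are therefore $3K,0,0$, with $K\ne0$. As they are real,
$\Lb^\perp$ is definite.

By (\ref{anti}), $\Lb$ is now spanned, on $M$ or on a double cover, by a
parallel complex structure. Petean \cite{Pe} proved that a compact indefinite
K\"ahler--Einstein surface is a torus, a hyperelliptic surface, a primary
Kodaira surface, a minimal ruled surface, or a surface of class
$\mathrm{VII}_0$. Each of these has $\tau=0$ or $\chi\ge0$. In our case,
however, $\tr(W^+)^2=6K^2$, and (\ref{gbon}) gives $\tau\ne0$ and $\chi<0$.
\end{proof}

\section{The foliation associated with a nilpotent Weyl tensor}\label{foli}

In this section and the next, $(M,g)$ is a compact neutral Osserman
four-manifold whose Weyl tensor is not identically zero. We set
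\[
(P,k)=(W^2,\,2)\ \text{ if $W^2\ne0$ somewhere},\qquad
(P,k)=(W,\,1/2)\ \text{ otherwise}.
\]
Let $U$ be the nonempty, possibly disconnected, open set where $P\ne0$,
oriented so that $W^-=0$. By Lemma~\ref{wnilp}, $P$ has rank one on $U$ and
$WP=0$. Hence $2P=\pm\,\zeta\otimes\zeta$ for a null section $\zeta$ of
$\Lambda^+$, defined up to a sign, with $W\zeta=0$. Note that $\zeta$ is
bounded. We denote by $\V$ the null plane field $\Ker\zeta=\Img\zeta$ on $U$.

For $k=2$, the following local facts are contained, in a different notation,
in \cite[Sections 5 and 8]{D09}. We treat both values of $k$ at once.

\begin{lemma}\label{local}
The plane field $\V$ is integrable, and its leaves $L$ satisfy
{\rm(\ref{wuv})}. There exists a section $\sigma$ of $\V^*$ such that, for all
sections $u$ of $\V$,
\begin{enumerate}
\item[(i)] $\dv u=\dv_Lu+\sigma(u)$, where $\dv$ is the divergence in $(M,g)$,
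\item[(ii)] $\nabla_u\zeta=-k\sigma(u)\zeta$,
\item[(iii)] $\nabla_u\sigma=-\sigma(u)\sigma$.
\end{enumerate}
The vector field $X$ characterized by $\sigma(\zeta w)=-2g(X,w)$ for all $w$
is a section of $\V$, defined up to a sign, and
\begin{enumerate}
\item[(iv)] $\sigma(X)=0$, \ $\nabla_uX=-(k+1)\sigma(u)X$, \ $\dv X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, choose $\eta\in\zeta^\perp\subset\Lambda^+$ with
$\langle\eta,\eta\rangle=-2$. By (\ref{anti}), $\eta\eta=\Id$ and
$2\eta\zeta=[\eta,\zeta]$. This commutator is orthogonal to $\zeta$ and
$\eta$, and hence a multiple of $\zeta$. Changing the sign of $\eta$ if
necessary, we get $\eta\zeta=\zeta$, that is, $\eta=\Id$ on $\V$. Since
$W\zeta=0$ and $\tr W=0$, the tensor $W$ is a combination of
$\zeta\otimes\zeta$ and $\zeta\otimes\eta+\eta\otimes\zeta$. After adding a
multiple of $\zeta$ to $\eta$, we thus have
\[
\pm2W=\zeta\otimes\eta+\eta\otimes\zeta\ \ \text{ if }k=2,\qquad
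\pm2W=\zeta\otimes\zeta\ \ \text{ if }k=1/2 .
\]
Let $\theta$ be the null section of $\eta^\perp\subset\Lambda^+$ with
$\langle\zeta,\theta\rangle=2$. As the inner products of $\zeta,\eta,\theta$
are constant, there are $1$-forms $\alpha,\beta,\gamma$ with
\[
\nabla\zeta=2\alpha\otimes\zeta+2\beta\otimes\eta,\qquad
\nabla\eta=2\gamma\otimes\zeta+2\beta\otimes\theta .
\]
Einstein metrics have $\dv W=0$. For $k=2$ and $k=1/2$ this reads,
respectively,
\begin{gather*}
(2\zeta\gamma+\eta\alpha+\theta\beta)\otimes\zeta
+(\zeta\alpha+2\eta\beta)\otimes\eta+\zeta\beta\otimes\theta=0,\\
(2\zeta\alpha+\eta\beta)\otimes\zeta+\zeta\beta\otimes\eta=0 .
\end{gather*}
In both cases $\zeta\beta=0$ and $\zeta\alpha=-k\eta\beta$. The vector field
$X$ dual to $\beta$ is therefore a section of $\V$. Hence $\beta$ vanishes on
$\V$, $\eta\beta=\beta$, and $\alpha(\zeta w)=k\beta(w)$ for all $w$. Let
$\sigma$ be the restriction of $-2\alpha/k$ to $\V$. Then (ii) holds, and
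$\sigma(\zeta w)=-2g(X,w)$.

For a section $u=\zeta u^*$ of $\V$, differentiating $\zeta u=0$ we obtain
$\zeta\nabla_wu=-2\beta(w)u$, that is,
\[
\nabla_wu\equiv-2\beta(w)\,u^*\pmod{\V}.
\]
Thus $\nabla u$ leaves $\V$ invariant, and so $\V$ is integrable. Condition
(\ref{wuv}) amounts to $W\zeta=0$. The endomorphism that $\nabla u$ induces in
$TM/\V$ has rank at most one and the trace $-2\beta(u^*)=\sigma(u)$. This
proves (i).

The leaves being flat, $\V$ is locally spanned by sections parallel along
them. If $u,v$ are such sections, then $\dv u=\sigma(u)$,
$\tr(\nabla u)^2=\sigma(u)^2$ and $\mathrm{Ric}(u,u)=0$, while
$\nabla_uu=[u,v]=0$. The general identities
\begin{align*}
\dv\nabla_uu&=d_u\dv u+\tr(\nabla u)^2+\mathrm{Ric}(u,u),\\
\dv\,[u,v]&=d_u\dv v-d_v\dv u
\end{align*}
show that $d_u[\sigma(u)]=-\sigma(u)^2$ and that $d_u[\sigma(v)]$ is symmetric
in $u,v$. Polarization gives (iii).

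Finally, writing $X=\zeta w$, we get $\sigma(X)=-2g(\zeta w,w)=0$. The formula
for $\nabla_uX$ follows from (ii) and (iii). Combined with (i), it yields
$\dv X=-k\sigma(X)=0$.
\end{proof}

Let $\widehat U$ be the double cover of $U$ on which $\zeta$ and $X$ are
single-valued. It has finite volume. We keep the same symbols for objects
lifted to $\widehat U$.

\begin{lemma}\label{globl}
With the above notation,
\begin{enumerate}
\item[(a)] a maximal geodesic of $M$ with initial velocity $u\in\V$ never
leaves $U$, and $1+t\sigma(u)>0$ for all $t$ in its domain,
\item[(b)] $\sigma$ and $X$ are bounded,
\item[(c)] every bounded smooth section of $\V$ over $\widehat U$ has a
complete flow.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as the geodesic $c$ stays in $U$, it is tangent to $\V$. By
Lemma~\ref{local}(iii), $1+t\sigma(u)$ is then positive and
$\sigma(\dot c)=\sigma(u)/[1+t\sigma(u)]$. By Lemma~\ref{local}(ii),
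$[1+t\sigma(u)]^{2k}P$ is parallel along $c$, and nonzero. Since $k>0$, this
remains true, by continuity, at a first exit time from $U$. At such a time,
however, $P$ would vanish. This proves (a).

As $M$ is compact, there is $\delta>0$ such that all geodesics with $|u|\le1$
are defined on $[-\delta,\delta]$. By (a), $|\sigma|\le1/\delta$. Since
$\zeta$ is bounded, so is $X$, and (b) follows.

For a bounded section $Y$ of $\V$ we have $\nabla_YP=-2k\sigma(Y)P$. As
$\sigma$ and $\nabla h$ are bounded, so is $d_Y\log|P|$. On a bounded time
interval, an integral curve of $Y$ thus stays in a compact set of the form
$\{|P|\ge\mathrm{const}>0\}$, which gives (c).
\end{proof}

\section{A flux estimate}\label{flux}

\begin{proposition}\label{noncs}
A compact neutral Osserman four-manifold which is not of constant curvature is
Ricci-flat.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{foli}, and suppose that $K\ne0$. By
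Lemma~\ref{divfd}, $Y=-Z(\V)/K$ is a bounded smooth section of $\V$ with
$\dv_LY=1$ on every leaf $L$.

\smallskip
\emph{Step 1: the choice of a point.}
By Lemmas~\ref{local}(i) and~\ref{globl}, $Y$ has a complete flow on
$\widehat U$ and the bounded divergence $1+\sigma(Y)$. The flow maps
$\widehat U$ onto itself. Differentiating the total volume under the integral
sign, we get
\[
-\int_{\widehat U}\sigma(Y)=\mathrm{vol}\,\widehat U>0 .
\]
The flow $\psi_t$ of $X$ is complete and preserves volume. The theorems of
Birkhoff and Poincar\'e now provide a point $x\in\widehat U$ and a sequence
$T_n\to\infty$ such that $x_n=\psi_{T_n}(x)\to x$ and
\begin{equation}\label{mean}
-\frac1{T_n}\int_0^{T_n}[\sigma(Y)](\psi_t(x))\,dt\ \to\ m>0 .
\end{equation}
Here $\sigma_x\ne0$, for otherwise $X_x=0$ and the integrand would vanish.
Consequently, $X_x\ne0$. Choose a section $e$ of $\V$ near $x$ with
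$\sigma(e)=-1$.

\smallskip
\emph{Step 2: an affine strip.}
Let $c:(s_-,s_+)\to\widehat U$ be the maximal geodesic with $\dot c(0)=e_x$.
By Lemma~\ref{globl}(a), it projects onto a maximal geodesic of $M$, and
$s_+\le1$. We map the strip $(s_-,s_+)\times\R$ into the leaf through $x$ by
\begin{equation}\label{strp}
F(s,t)=\psi_{t(1-s)^{k+1}}(c(s)),\qquad\text{so that}\quad
\partial_tF=(1-s)^{k+1}X .
\end{equation}
By Lemma~\ref{local}(iv), the $t$-curves are geodesics. As
$\sigma(\dot c)=-1/(1-s)$, the same formula shows that $\partial_tF$ is
parallel along $c$. The leaf is flat, and so the Jacobi field $\partial_sF$,
having zero derivative at $t=0$, is parallel along each $t$-curve. Thus
$\nabla_s\partial_tF=\nabla_t\partial_sF=0$. Flatness also gives
$\nabla_t\nabla_s\partial_sF=0$, and hence $\nabla_s\partial_sF=0$. Since
$e_x$ and $X_x$ are linearly independent, $F$ is an affine local
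diffeomorphism.

Let $A\,\partial_s+B\,\partial_t$ be the pullback of $Y$ to the strip. Along
the line $s=0$ we have $\sigma(\partial_tF)=0$ and, by Lemma~\ref{local}(iii),
$\sigma(\partial_sF)=-1$. Therefore
\begin{equation}\label{diva}
\partial_sA+\partial_tB=1,\qquad A(0,t)=-[\sigma(Y)](\psi_t(x)).
\end{equation}

No geodesic of the form $s\mapsto F(s,t_0+ps)$ can be continued in $M$ up to
$s=s_+$. Indeed, by Lemma~\ref{globl}(a), the continuation would stay in $U$
and we would have $s_+<1$. Solving (\ref{strp}) for $c(s)$, we could then
extend $c$ smoothly past $s_+$, contrary to its maximality.

As $Y$ is bounded, there is $\delta>0$ such that every geodesic of $M$ with
initial velocity $\pm Y$ is defined on $[0,\delta]$. If $A(s,t)\ne0$, one of
these two geodesics issuing from $F(s,t)$ reaches the edge $s=s_+$ at the time
$(s_+-s)/|A(s,t)|$. Hence, on the whole strip,
\begin{equation}\label{edge}
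|A(s,t)|\le(s_+-s)/\delta .
\end{equation}

\smallskip
\emph{Step 3: trapezoids.}
Fix $s_0>0$ with $-s_0>s_-$, and then $s_1\in(0,s_+)$ with
\begin{equation}\label{sone}
(1+1/s_0)(s_+-s_1)/\delta<m .
\end{equation}
For large $n$ we have $e_{x_n}=\partial_sF+p_n\partial_tF$ at $(0,T_n)$, with
some $p_n\in\R$. The geodesics $c_n(s)=F(s,T_n+p_ns)$ have the initial
velocities $e_{x_n}\to e_x$. Thus $c_n\to c$ on $[-s_0,s_1]$, in the $C^1$
sense.

We claim that, for large $n$,
\begin{equation}\label{ncrs}
T_n+p_ns>0\qquad\text{for all }s\in[-s_0,s_1].
\end{equation}
If $T_n+p_ns=0$ for some $s$ in this interval, then $c_n(s)=c(s)$ and
$\dot c_n(s)-\dot c(s)=p_n\partial_tF(s,0)$. The left-hand side is bounded
uniformly in $n$ and $s$, while $|\partial_tF(s,0)|$ has a positive minimum on
$[-s_0,s_1]$. This bounds $p_n$, and hence $T_n=-p_ns$, independently of $n$,
which proves the claim. Setting $s=-s_0$ in (\ref{ncrs}) and recalling that
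$s_1<1$, we obtain
\begin{equation}\label{base}
0<T_n+p_ns_1\le(1+1/s_0)\,T_n .
\end{equation}

We now apply Green's formula to $\lambda=A\,dt-B\,ds$ on the trapezoid given
by $0\le s\le s_1$ and $0\le t\le T_n+p_ns$. As $d\lambda=ds\wedge dt$ by
(\ref{diva}),
\begin{equation}\label{gren}
0<\int_0^{T_n+p_ns_1}\!A(s_1,t)\,dt-\int_0^{T_n}\!A(0,t)\,dt+I-I_n ,
\end{equation}
where $I$ and $I_n$ are the integrals of $\lambda$, from $s=0$ to $s=s_1$,
over the sides $t=0$ and $t=T_n+p_ns$. The integrand of $-I_n$ is $B-p_nA$,
the second component of $Y$ in the basis $\dot c_n$, $(1-s)^{k+1}X$ of $\V$.
The same holds for $-I$, with $c$ instead of $c_n$. Hence $I_n\to I$.

Dividing (\ref{gren}) by $T_n$ and letting $n\to\infty$, we conclude from
(\ref{mean}), (\ref{diva}), (\ref{edge}) and (\ref{base}) that
$0\le(1+1/s_0)(s_+-s_1)/\delta-m$. This contradicts (\ref{sone}).
\end{proof}

\section{Compact Osserman four-manifolds}\label{coss}

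\begin{theorem}\label{main}
Every compact neutral Osserman four-manifold is Ricci-flat. Its Jacobi
operators are nilpotent and its Euler characteristic is zero, as is its
signature in the orientable case.
\end{theorem}

\begin{proof}
Proposition~\ref{noncs} and Theorem~\ref{spfrm} give $K=0$. By
Lemma~\ref{wnilp}, $W$ is nilpotent. The remaining assertions follow from
Remark~\ref{osser} and from (\ref{gbon}), applied to an orientable cover.
\end{proof}

This completes the description of compact Osserman four-manifolds with nonzero
scalar curvature in all signatures.

\begin{corollary}\label{allsg}
If a compact pseudo-Riemannian Osserman four-manifold $(M,g)$ has nonzero
scalar curvature, then $g$ or $-g$ is Riemannian and locally symmetric of rank
one.
\end{corollary}

\begin{proof}
Theorem~\ref{main} excludes the neutral signature. A Lorentzian Osserman
metric has constant curvature \cite{GKV}, which on a compact four-manifold
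must be zero, since the Lorentzian Gauss--Bonnet integral vanishes. Riemannian
Osserman four-manifolds are flat or locally rank-one symmetric by Chi's
theorem \cite{Ch}.
\end{proof}

\section{Final remarks}\label{fire}

Theorems~\ref{compl} and~\ref{main} suggest that every compact self-dual
neutral Einstein four-manifold is Ricci-flat. A counterexample would need both
an incomplete null geodesic and a Weyl tensor with nonconstant eigenvalues.
Lemma~\ref{divfd} would still apply to it, but Lemma~\ref{ellip} would not, and
there is no developing map with which to imitate Section~\ref{cnst}.

The proof of Lemma~\ref{asphe} also works for compact flat manifolds of
signature $(p,2)$. The fibre $S$ then immerses in a plane, so it is not
compact, and the universal covering space is diffeomorphic to $\R^{p+2}$. (For
a related conclusion about affine three-manifolds, reached by convexity
arguments, see Choi \cite{Cho}.) The Euler characteristic now vanishes, and
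our method does not decide whether such manifolds are complete.

\end{document}
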